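\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\su}{\mathrm{sub}}
\newcommand{\cub}{\mathrm{cub}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Lt}{\tilde L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[The third Szeg\H o term on Zoll manifolds]
{A short proof of the third order Szeg\H o formula on Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
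We give a short proof of D.~Gioev's third order Szeg\H o asymptotics for a
zeroth order pseudodifferential operator on a Zoll manifold of any dimension.
No combinatorial identity of Hunt--Dyson or Bohnenblust--Spitzer type is used.
Two triangular factors reduce the operator to the identity plus an operator
of order $-1$, and after that the second and third terms are read off from
the traces of two commutators. The Poisson brackets enter through a single
cubic expression. The coefficients printed in Gioev's preprint need several
corrections, and we prove the corrected formula both in this compact form and
in his original form.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this work is to simplify the proof of the third order
Szeg\H o formula for a zeroth order pseudodifferential operator (PsDO) on a
Zoll manifold, which is due to D.~Gioev \cite[Theorem~1.3]{Gi}. Our main
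result, Theorem~\ref{thm_main}, covers all the manifolds, operators and
functions covered there, with the same remainder. The formula cannot be
proved exactly as printed in \cite{Gi}, because it fails already for
$f(z)=z^2$. The necessary changes in the coefficients are listed in
Remark~\ref{rem_corr}. All references to \cite{Gi} are to the arXiv text.

\subsection{Notations and main results}
Let $B$ be the multiplication by a smooth positive function $b$ on the
circle, and let $P_n$ project onto the span of $e^{ikx}$, $|k|\le n$.
By the Strong Szeg\H o Limit Theorem \cite{Sz},
$$
 \log\det P_nBP_n-\Tr P_n(\log B)P_n\ \ra\
 \sum_{k=1}^\infty k\,\widehat{(\log b)}_k\,\widehat{(\log b)}_{-k},
 \qquad n\ra\infty .
$$
K.~Okikiolu \cite{O} found the analogue for $\Sph^2$ and $\Sph^3$.
V.~Guillemin and K.~Okikiolu \cite{GO1,GO2} treated PsDO's on all Zoll
manifolds: they showed that a full expansion exists and computed its second
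term. The next term was computed in \cite{Gi}. These papers follow M.~Kac
\cite{K}. One expands $\Tr(P_nBP_n)^m$ as a sum over lattice paths and
averages over permutations of the steps. For the third term this requires a
generalized Hunt--Dyson formula, the Bohnenblust--Spitzer theorem \cite{Sp},
a separate treatment of each position of a Poisson bracket in a product, and
remainder estimates that can be summed over $m$.

We keep from \cite{GO2} the Fourier decomposition of a PsDO and the use of
Y.~Colin de Verdi\`ere's trace expansion \cite{CdV}. The rest is replaced by
a triangular factorization. On the circle this idea is classical: see
H.~Widom \cite{W}, whose proof rests on the Pincus--Helton--Howe formula
\cite{HH}, and T.~Ehrhardt \cite{E}. The closest work in method is that of
M.~Fagotti and V.~Mari\'c \cite{FM}, who combine an exact Wiener--Hopf
factorization with the Baker--Campbell--Hausdorff series for matrices with
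varying diagonals. L.~Friedlander and V.~Guillemin \cite{FG} obtain iterated
Poisson brackets by differentiating a zeta-regularized determinant along the
powers of an operator, and we differentiate along the same path. What makes
the present proof short is that it is enough to factor the \emph{principal
symbol}. The factors are then explicit, and no series has to be summed.

Let $M$ be a Zoll manifold of dimension $d\in\N$, that is, a closed
Riemannian manifold whose geodesic flow is simply periodic with period
$2\pi$. Let $\Psi^m$ be the space of classical PsDO's of order $m$ on $M$.
By \cite{DG,CdV} there are a real constant $\alpha$ and an operator
$A_{-1}\in\Psi^{-1}$ commuting with the Laplacian $\Delta$ such that
$$
   A:=\sqrt{-\Delta}-\frac\alpha4-A_{-1}
$$
is self-adjoint with spectrum in $\N=\{1,2,\dots\}$. Its principal symbol is
$a:=|\xi|$, and its subprincipal symbol is $-\alpha/4$. For $j,n\in\Z$ let
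$\pi_j$ be the orthogonal projection onto $\ker(A-j)$, and put
$$
  P_n:=\sum_{j\le n}\pi_j,\qquad Q_n:=I-P_n,\qquad
  \beta:=(d-1)\Big(\frac12+\frac\alpha4\Big).
$$
Compressions $P_nGP_n$ are regarded as operators on the range of $P_n$.

The principal and subprincipal symbols of operators $B,G,H,L\in\Psi^0$ are
written $b,g,h,\ell$ and $b_\su,g_\su,h_\su,\ell_\su$. The Poisson bracket is
$\{g,h\}=\partial_\xi g\cdot\partial_xh-\partial_xg\cdot\partial_\xi h$.
An integral sign without limits means integration over $S^*M=\{a=1\}$
against the standard measure divided by $(2\pi)^d$. Let $\Theta^t$ be the
geodesic flow, oriented as in \cite{Gi}, so that $e^{-itA}Ge^{itA}$ has the
principal symbol $g^t:=g\circ\Theta^t$. Set
$$
   g_k:=\int_0^{2\pi}e^{ikt}g^t\,\frac{dt}{2\pi},\qquad k\in\Z .
$$

We begin with the logarithm, for which the answer is simplest. Define
\begin{align*}
  E(g,h)&:=\frac12\sum_{k\in\Z}|k|\int g_k\,h_{-k},\\
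  C(g)&:=\frac1{12i}\sum_{p+q+r=0}|r|\,\sgn(q)\int\{g_p,g_q\}\,g_r ,
\end{align*}
where $\sgn(0)=0$.

\begin{thm}\label{thm_log}
Let $T\in\Psi^0$ satisfy $\|I-T\|<1$ in $L^2(M)$, and let $L:=\log T$.
Then $L\in\Psi^0$ and, as $n\ra\infty$,
\begin{equation}\label{eq_log}
\begin{aligned}
 \Tr\log P_nTP_n={}&\Tr P_nLP_n+n^{d-1}\cdot\tfrac12E(\ell,\ell)\\
  &+n^{d-2}\Big(\tfrac\beta2E(\ell,\ell)+E(\ell,\ell_\su)+C(\ell)\Big)
   +O(n^{d-3}).
\end{aligned}
\end{equation}
The remainder is uniform for $T$ in a compact subset of
$\{T\in\Psi^0:\|I-T\|<1\}$.
\end{thm}

For a general analytic function $f$, denote by $f'[\zeta_1,\zeta_2]$ and
$f'[\zeta_1,\zeta_2,\zeta_3]$ the first and second divided differences of
$f'$, and put
\begin{align*}
 W_2[f](x_1,x_2)&:=\frac12\int_0^{x_1}\!\!\int_0^{x_2}
        f'[\zeta_1,\zeta_2]\,d\zeta_2\,d\zeta_1,\\
 \tilde W_2[f](x_1,x_2)&:=\frac12\int_0^{x_1}f'[\zeta,x_2]\,d\zeta,\\
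 U[f](x_1,x_2,x_3)&:=\int_0^{x_3}f'[x_1,x_2,\zeta]\,d\zeta .
\end{align*}
The maps $W_2$ and $\tilde W_2$ are those of \cite{LRS} and \cite{Gi},
respectively. For a smooth function $V$ of $(x,\xi)\in S^*M$ and of $j$
angles $t_1,\dots,t_j$, write
$$
 \langle V\rangle_{k_1,\dots,k_j}:=\int\bigg(\int_{[0,2\pi]^j}
   e^{i(k_1t_1+\dots+k_jt_j)}\,V\,\frac{dt_1\cdots dt_j}{(2\pi)^j}\bigg).
$$
These numbers decrease rapidly in $k_1,\dots,k_j$. Inside $\langle\ \rangle$
a map with omitted arguments is evaluated at $x_1=b^{t_1}$, $x_2=b^{t_2}$,
and so on. Introduce
\begin{align*}
 \Upsilon_2[f](B)&:=-\sum_{k=1}^\infty k\,\big\langle W_2[f]\big\rangle_{k,-k},\\
 \Upsilon_{3,\su}[f](B)&:=-\sum_{k\in\Z}|k|\,
       \big\langle\tilde W_2[f]\,b_\su^{t_2}\big\rangle_{k,-k},\\
 \Upsilon_{3,\cub}[f](B)&:=\frac1{12i}\sum_{p+q+r=0}|r|\,\sgn(q)\,
       \big\langle U[f]\,\{b^{t_1},b^{t_2}\}\big\rangle_{p,q,r},
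\end{align*}
and let $\Upsilon_3:=\beta\,\Upsilon_2+\Upsilon_{3,\su}+\Upsilon_{3,\cub}$.

\begin{thm}\label{thm_main}
Let $M$ be a Zoll manifold of dimension $d\in\N$ and let $B\in\Psi^0$.
Let $f$ be analytic in a neighborhood of the disk $|z|\le\|B\|$, with
$f(0)=0$. Then $f(B)\in\Psi^0$ and, as $n\ra\infty$,
\begin{equation}\label{eq_main}
\begin{aligned}
 \Tr f(P_nBP_n)=\Tr P_nf(B)P_n&+n^{d-1}\,\Upsilon_2[f](B)\\
       &+n^{d-2}\,\Upsilon_3[f](B)+O(n^{d-3}).
\end{aligned}
\end{equation}
\end{thm}

\begin{rem}
In \cite[Theorem~1.3]{Gi} the function $f$ is entire, and the results for
the logarithm assume that a norm involving several derivatives of the symbol
is small. Here only the operator norm enters. The evenness of $a$ in $\xi$,
assumed in \cite{Gi}, is not used. For $d=1$ we have $\beta=0$, and symbols
of degree zero have vanishing Poisson brackets, so that
$\Upsilon_3=\Upsilon_{3,\su}$.
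\end{rem}

\subsection{The third coefficient in the form given by Gioev}
Theorem~\ref{thm_main} determines the third coefficient completely. To
compare it with \cite{Gi} term by term, we recall the maps used there. They
are linear in $f$, and on monomials they are given by
\begin{gather*}
 F_2[z^m]:=\sum_{m_1+m_2=m}\frac{x_1^{m_1}}{m_1}\,x_2^{m_2},\qquad
 W_3[z^m]:=\sum_{m_1+m_2+m_3=m}\frac{x_1^{m_1}}{m_1}\frac{x_2^{m_2}}{m_2}\,x_3^{m_3},\\
 \Phi_j[z^m]:=\sum_{m_1+\dots+m_j=m}\frac{x_1^{m_1}}{m_1}\cdots\frac{x_j^{m_j}}{m_j},
\end{gather*}
where all $m_i\ge1$. We add the convention $\Phi_0[f]:=f(0)$.

Let $M_2(p,q):=\min(0,p,p+q)$. For a possibly empty tuple $\mu$ of integers
put $\mu_\pm:=\sum_i\max(0,\pm\mu_i)$. Given
$\bj=(j_1,j_2,j_3)\in\{0,1,2,\dots\}^3$, integers $\ka_1,\ka_2$, and tuples
$\mu\in\Z^{j_1}$, $\nu\in\Z^{j_2}$, $\rho\in\Z^{j_3}$, set
$$
  \Omega:=-\mu_-+M_2(\mu_++\ka_1-\nu_-,\ \nu_++\ka_2-\rho_-).
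$$
With $j:=j_1+j_2+j_3$ and $f^\flat(z):=z^{-2}(f(z)-f'(0)z)$, define
$$
 \Lambda_\bj[f]:=\frac1{2i\,j_1!\,j_2!\,j_3!}\sum\Omega\cdot
   \big\langle\{b^{t_1},b^{t_2}\}\,
   \Phi_j[f^\flat](b^{t_3},\dots,b^{t_{j+2}})\big\rangle_{\ka_1,\ka_2,\mu,\nu,\rho},
$$
where the sum is over all $(\ka_1,\ka_2,\mu,\nu,\rho)$ whose entries add up
to zero. The functional $\Upsilon_{3,\mathrm{Poi}}$ of \cite{Gi} is
$\sum_{\bj\ne0}\Lambda_\bj$. Its three parts collect the triples $\bj$ with
one, two and three nonzero entries, as one sees by writing the negative parts
in \cite{Gi} as minima.

\begin{prop}\label{prop_old}
For $B\in\Psi^0$ and an entire $f$ with $f(0)=0$,
\begin{equation}\label{eq_old}
\begin{aligned}
 \Upsilon_3[f](B)=\frac{d-1}2\bigg[&\sum_{k=1}^\infty
   \Big(k^2\big\langle F_2[f]\big\rangle_{-k,k}
   -\Big(1+\frac\alpha2\Big)k\,\big\langle W_2[f]\big\rangle_{k,-k}\Big)\\
  &+\sum_{k,l=1}^\infty kl\,\big\langle W_3[f]\big\rangle_{-k,-l,k+l}\bigg]
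  +\Upsilon_{3,\su}[f](B)+\sum_{\bj}\Lambda_\bj[f].
\end{aligned}
\end{equation}
\end{prop}

\begin{rem}\label{rem_corr}
Formulas \eqref{eq_main} and \eqref{eq_old} are \cite[Theorem~1.3]{Gi} with
the following corrections.
\begin{enumerate}
\item[(a)] $\Upsilon_2$ and the term containing $1+\alpha/2$ change sign.
\item[(b)] In $\Upsilon_{3,\su}$ the sum $\sum_{k\ge1}k$ becomes
  $-\sum_{k\in\Z}|k|$.
\item[(c)] The factor in front of the square bracket is $(d-1)/2$, not $d-1$.
\item[(d)] The term $\bj=0$, which comes from the coefficient of $z^2$ in
  $f$, is included.
\item[(e)] The $k^2$ term contains $F_2$ in place of its symmetrization
  $W_2$, and the frequencies in the $F_2$ and $W_3$ terms are reversed. This
  makes no difference when $b$ is even in $\xi$.
\end{enumerate}
Two examples show that the printed formula has to be changed. For $f(z)=z^2$
the difference of the two traces in \eqref{eq_main} is $-\Tr P_nBQ_nBP_n$.

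Let $M=\Sph^2$ and let $B$ be the multiplication by a Cartesian coordinate.
The operator $A$ equals $n$ on spherical harmonics of degree $n-1$, and
$\alpha=-2$. The recurrence for the associated Legendre functions gives
$$
  -\Tr P_nBQ_nBP_n=-\sum_{|m|<n}\frac{n^2-m^2}{4n^2-1}=-\frac n3 .
$$
Here $\int b_1b_{-1}=1/3$ and $\beta=0$, so \eqref{eq_main} gives $-n/3$.
The printed formula gives $n/3+1/3$.

Let $M=\Sph^1$ and $Be^{ikx}=(1+|k|^{-1})\,2\cos x\,e^{ikx}$ for $k\ne0$,
$B1=0$. The difference of the traces is $-2(1+\frac1n)(1+\frac1{n+1})$.
Formula \eqref{eq_main} gives $-2-4/n$, and the printed one gives $2+2/n$.
\end{rem}

\subsection{Organization of the article}
In Section~\ref{sec_comm} we list the standard results that we use and
compute the trace of a compressed commutator. In Section~\ref{sec_proof} we
prove Theorems~\ref{thm_log} and~\ref{thm_main}. Section~\ref{sec_old}
contains the proof of Proposition~\ref{prop_old}. It serves only to rewrite
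the answer in the notation of \cite{Gi}, and the theorems do not depend on it.

\section{The trace of a compressed commutator}\label{sec_comm}

\subsection{Standard facts}
The spaces $\Psi^m$ carry their usual Fr\'echet topologies, and functions are
identified with half-densities by means of the Riemannian volume. We use four
classical results.

\smallskip
(A) \emph{Symbol calculus} \cite{DG,H}. Products and adjoints are continuous.
The commutator maps $\Psi^m\times\Psi^{m'}$ continuously to $\Psi^{m+m'-1}$
and has the principal symbol $\frac1i\{g,h\}$. Moreover,
\begin{equation}\label{eq_sub}
   \sub(GH)=g_\su h+g\,h_\su+\tfrac1{2i}\{g,h\}.
\end{equation}
An operator $G\in\Psi^0$ lies in $\Psi^{-1}$ if and only if $g=0$, and then
$g_\su=\sigma_{-1}(G)$.

\smallskip
(B) \emph{Functional calculus} (see \cite{Gr}). If $G\in\Psi^0$ is invertible
in $L^2(M)$, then $G^{-1}\in\Psi^0$, and inversion is continuous in $\Psi^0$.
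In particular $|g|\le\|G\|$. By Cauchy's formula, if $\varphi$ is analytic
near the spectrum of $G$, then $\varphi(G)$ belongs to $\Psi^0$ and depends
continuously on $G$. Its principal and subprincipal symbols are $\varphi(g)$
and $\varphi'(g)g_\su$, by \eqref{eq_sub} applied to the resolvent.

\smallskip
(C) \emph{Egorov's theorem} \cite{T}. The operator $e^{-itA}Ge^{itA}$ is a
continuous function of $(t,G)\in\mathbb R\times\Psi^m$ with values in
$\Psi^m$, smooth in $t$. For $m=0$ its principal and subprincipal symbols are
$g^t$ and $g_\su^t$. The last assertion holds because $\sub A$ is constant,
so that $\sub[A,G]=\frac1i\{a,g_\su\}$.

\smallskip
(D) \emph{Colin de Verdi\`ere's expansion} \cite{CdV}, \cite[Appendix]{GO2}.
For $G\in\Psi^0$, as $j\ra\infty$,
$$
  \Tr\pi_jG=j^{d-1}\Res(A^{-d}G)+j^{d-2}\Res(A^{1-d}G)+O(j^{d-3}).
$$
Here $\Res$ is the Guillemin--Wodzicki residue \cite{Gu,Wo}. It vanishes on
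commutators. It is the integral over $S^*M$ of the principal symbol on
$\Psi^{-d}$, and of the subprincipal symbol on $\Psi^{1-d}$.

\smallskip
On $S^*M$ we have $\sub A^{1-d}=(d-1)\alpha/4$. The bracket $\{a^{1-d},g\}$
is a multiple of the derivative of $g$ along the flow, so its integral is
zero. Hence (D) and \eqref{eq_sub} give
\begin{equation}\label{eq_cdv}
  \Tr\pi_jG=j^{d-1}\int g+j^{d-2}\int\Big((d-1)\frac\alpha4\,g+g_\su\Big)
    +O(j^{d-3}).
\end{equation}
By the Banach--Steinhaus theorem the remainder is uniform on bounded subsets
of $\Psi^0$.

\subsection{Fourier components}
Following \cite{GO2}, for $G\in\Psi^m$ and $k\in\Z$ we put
$$
  G_k:=\int_0^{2\pi}e^{ikt}\,e^{-itA}Ge^{itA}\,\frac{dt}{2\pi}
      =\sum_j\pi_{j+k}G\pi_j .
$$
The second expression shows that $[A,G_k]=kG_k$ and
\begin{equation}\label{eq_shift}
   G_kP_n=P_{n+k}G_k,\qquad k,n\in\Z .
\end{equation}
For $m=0$ the symbols of $G_k$ are $g_k$ and $(g_\su)_k$, by (C). Since
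$k^NG_k=((\ad A)^NG)_k$, it also follows from (C) that the $G_k$ decrease
faster than any power of $|k|$ in every seminorm of $\Psi^m$, uniformly for
$G$ in a bounded set. Thus $G=\sum_kG_k$ in $\Psi^m$, and
$G\mapsto\sum_k\sgn(k)G_k$ is a continuous map of $\Psi^m$.

\begin{lem}\label{lem_comm}
The following estimates hold as $n\ra\infty$, uniformly for operators in
bounded sets.

\emph{(i)} For $G,H\in\Psi^0$,
\begin{align*}
 \Tr P_n[G,H]={}&-(n^{d-1}+\beta n^{d-2})\sum_{k\in\Z}k\int g_kh_{-k}\\
  &-n^{d-2}\sum_{k\in\Z}k\int\big((g_\su)_k\,h_{-k}+g_k\,(h_\su)_{-k}\big)
   +O(n^{d-3}).
\end{align*}
In particular, $\Tr P_n[G,H]=O(n^{d-3})$ if $H\in\Psi^{-2}$.

\emph{(ii)} For $G\in\Psi^{-1}$, the Hilbert--Schmidt norms of $Q_nGP_n$ and
$P_nGQ_n$ are $O(n^{(d-3)/2})$.
\end{lem}

\begin{proof}
We first claim that for $G$ in a bounded subset of $\Psi^0$, $n\in\N$ and
$k\in\Z$,
\begin{equation}\label{eq_layer}
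\begin{aligned}
 \Tr(P_{n+k}-P_n)G={}&k\Big(n^{d-1}+\Big(\beta+\frac{d-1}2\,k\Big)n^{d-2}\Big)\int g\\
   &+k\,n^{d-2}\int g_\su+O\big(n^{d-3}(1+|k|)^{d+2}\big).
\end{aligned}
\end{equation}
For $|k|\le n/2$, sum \eqref{eq_cdv} over the $|k|$ relevant values of $j$
and expand the powers of $j$ about $n$. The error is $O(n^{d-3}|k|^3)$. For
$|k|>n/2$, the left-hand side and the explicit terms are all $O(|k|^d)$. They
are absorbed by the remainder, because $n^{d-3}k^2\ge1/4$.

(i) By \eqref{eq_shift} and the cyclicity of the trace,
$\Tr P_nH_{-k}G_k=\Tr P_{n+k}G_kH_{-k}$. Exchanging the roles of the two
factors gives a second identity of the same kind, so that
$$
  \Tr P_n[G_k,H_{-k}]=-\Tr(P_{n+k}-P_n)G_kH_{-k}
                     =\Tr(P_{n-k}-P_n)H_{-k}G_k .
$$
Take the mean of the last two expressions and apply \eqref{eq_layer} and
\eqref{eq_sub}. The terms containing $\frac{d-1}2k$ cancel, and so do the
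Poisson brackets. What remains is the $k$th term of the asserted formula.
Finally, $\Tr P_n[G,H]=\sum_k\Tr P_n[G_k,H_{-k}]$, because products of
nonzero total frequency have no diagonal blocks. The remainders are summable
by the rapid decrease of $G_k$ and $H_k$.

(ii) By \eqref{eq_shift}, $Q_nGP_n=\sum_{k\ge1}G_k(P_n-P_{n-k})$. The squared
Hilbert--Schmidt norm of the $k$th term is $\Tr(P_n-P_{n-k})G_k^*G_k$. Since
$G_k^*G_k\in\Psi^{-2}$, both integrals in \eqref{eq_layer} vanish for it, and
rapid decrease makes this trace $O(n^{d-3}k^{-4})$. Now take square roots and
sum over $k$. For $P_nGQ_n$, pass to the adjoint.
\end{proof}

\section{The third Szeg\H o term and the remainder}\label{sec_proof}

In this section we write $P=P_n$ and $Q=Q_n$.

\subsection{Proof of Theorem~\ref{thm_log}}
Let $T$ range over a compact set as in the theorem, so that
$\|I-T\|\le\delta<1$, and let $0\le t\le1$. By (A)--(C), $L\in\Psi^0$, and
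each PsDO introduced below is a continuous function of $(t,T)$ with values in
the space $\Psi^m$ indicated for it. It therefore stays in a bounded set, and
all the estimates are uniform in $t$ and $T$.

\smallskip
\emph{Step 1: triangular factors.} Put
$$
  \Lt:=\sum_{k\in\Z}\sgn(k)L_k,\qquad
  X:=\tfrac12(L+\Lt),\qquad Y:=\tfrac12(L-\Lt),
$$
and
$$
  S(t):=e^{-tX}e^{tL}e^{-tY}.
$$
Since $X+Y=L$, the principal symbol of $S(t)$ is $1$. Thus
$S(t)-I\in\Psi^{-1}$. The operator $X$ has only components with $k\ge0$, and
$Y$ has only components with $k\le0$. By \eqref{eq_shift}, $PX=PXP$ and
$YP=PYP$, whence
\begin{equation}\label{eq_fact}
   PS(t)P=e^{-tPXP}\,(Pe^{tL}P)\,e^{-tPYP}.
\end{equation}
The Taylor coefficients of $1-(1-z)^t$ are nonnegative, so
$\|I-e^{tL}\|\le1-(1-\delta)^t\le\delta$. Consequently
$$
   \phi(t):=\Tr\log Pe^{tL}P-t\Tr PLP
$$
is a smooth function with $\phi(0)=0$, and $\phi(1)$ is the quantity we have
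to expand. By \eqref{eq_fact}, $e^{\phi(t)}=\det PS(t)P$, and the norm of
$(PS(t)P)^{-1}$ is bounded independently of $n$.

\smallskip
\emph{Step 2: the logarithmic derivative.} Direct differentiation gives
$$
  \Gamma(t):=S(t)^{-1}S'(t)=e^{tY}K(t)e^{-tY},\qquad
  K(t):=X-e^{-tL}Xe^{tL}\in\Psi^{-1}.
$$
We have $PS'P=(PSP)(P\Gamma P)+P(S-I)Q\cdot Q\Gamma P$, and therefore
$$
  \phi'(t)=\Tr(PSP)^{-1}PS'P
    =\Tr P\Gamma+\Tr\big((PSP)^{-1}\cdot P(S-I)Q\cdot Q\Gamma P\big).
$$
Both $S-I$ and $\Gamma$ lie in $\Psi^{-1}$. By Lemma~\ref{lem_comm}(ii) and
the Cauchy--Schwarz inequality for Hilbert--Schmidt operators,
\begin{equation}\label{eq_der}
   \phi'(t)=\Tr P\,\Gamma(t)+O(n^{d-3}).
\end{equation}

\smallskip
\emph{Step 3: two commutators.} Taylor's formula with integral remainder
gives
\begin{align*}
  K(t)&=t[L,X]-\tfrac{t^2}2[L,[L,X]]+[L,V_1],\\
  \Gamma(t)&=K(t)+t^2[Y,[L,X]]+[Y,V_2],
\end{align*}
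where
\begin{align*}
  V_1&:=\frac12\int_0^t(t-s)^2e^{-sL}[L,[L,X]]e^{sL}\,ds,\\
  V_2&:=\int_0^t\big(e^{sY}K(t)e^{-sY}-t[L,X]\big)\,ds .
\end{align*}
A commutator with an element of $\Psi^0$ lowers the order by one, so
$V_1\in\Psi^{-2}$. The operators $e^{sY}K(t)e^{-sY}$, $K(t)$ and $t[L,X]$ have
the same principal symbol of order $-1$, so $V_2\in\Psi^{-2}$ as well. By
Lemma~\ref{lem_comm}(i), $[L,V_1]$ and $[Y,V_2]$ contribute $O(n^{d-3})$ to
\eqref{eq_der}. Since $[L,X]=\frac12[L,\Lt]$ and $2Y-L=-\Lt$, the other terms
of $\Gamma(t)$ add up to $\frac t2[L,\Lt]-\frac{t^2}4[\Lt,[L,\Lt]]$.
Integrating \eqref{eq_der} over $0\le t\le1$, we obtain
\begin{equation}\label{eq_key}
  \phi(1)=\tfrac14\Tr P[L,\Lt]-\tfrac1{12}\Tr P[\Lt,[L,\Lt]]+O(n^{d-3}).
\end{equation}

It remains to apply Lemma~\ref{lem_comm}(i) to these two traces. The symbols
of $\Lt_k$ are $\sgn(k)\ell_k$ and $\sgn(k)(\ell_\su)_k$. Hence
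$$
 \tfrac14\Tr P[L,\Lt]=\tfrac12(n^{d-1}+\beta n^{d-2})E(\ell,\ell)
     +n^{d-2}E(\ell,\ell_\su)+O(n^{d-3}).
$$
As an element of $\Psi^0$, the operator $[L,\Lt]$ has principal symbol zero
and subprincipal symbol $\frac1i\sum_{p,q}\sgn(q)\{\ell_p,\ell_q\}$. The flow
preserves Poisson brackets, so $\{\ell_p,\ell_q\}$ has frequency $p+q$. Hence
$$
  -\tfrac1{12}\Tr P[\Lt,[L,\Lt]]=n^{d-2}\,C(\ell)+O(n^{d-3}).
$$
This proves \eqref{eq_log}. \qed

\subsection{Proof of Theorem~\ref{thm_main}}
By (B), $f(B)\in\Psi^0$. Choose $R>\|B\|$ so that $f$ is analytic near the
disk $|z|\le R$, and let $\oint$ denote the integral over $|\lambda|=R$. Put
$\psi_\lambda(x):=\log(1-x/\lambda)$. Expanding the logarithm in a power
series, we see that for any operator $Z$ with $\|Z\|<R$
$$
   f(Z)=-\frac1{2\pi i}\oint f'(\lambda)\,\psi_\lambda(Z)\,d\lambda .
$$
We use this for $Z=B$ and for $Z=PBP$. With $T_\lambda:=I-B/\lambda$ it gives
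\begin{align*}
  \Tr f(PBP)&-\Tr Pf(B)P\\
   &=-\frac1{2\pi i}\oint f'(\lambda)
   \big(\Tr\log PT_\lambda P-\Tr P(\log T_\lambda)P\big)\,d\lambda .
\end{align*}
The operators $T_\lambda$, $|\lambda|=R$, form a compact set to which
Theorem~\ref{thm_log} applies. We may therefore integrate \eqref{eq_log} term
by term, and the remainder stays $O(n^{d-3})$.

For $L=\log T_\lambda$ we have
$$
  \ell=\psi_\lambda(b),\qquad \ell_\su=\psi_\lambda'(b)\,b_\su,\qquad
  \{\ell^{t_1},\ell^{t_2}\}
   =\psi_\lambda'(b^{t_1})\,\psi_\lambda'(b^{t_2})\,\{b^{t_1},b^{t_2}\}.
$$
Also $\psi_\lambda'(x)=-(\lambda-x)^{-1}$ and
$\psi_\lambda(x)=-\int_0^x(\lambda-\zeta)^{-1}d\zeta$. Cauchy's formula for
divided differences now yields
\begin{align*}
 \frac1{2\pi i}\oint f'(\lambda)\,\psi_\lambda(x_1)\,\psi_\lambda(x_2)\,d\lambda
    &=2W_2[f](x_1,x_2),\\
 \frac1{2\pi i}\oint f'(\lambda)\,\psi_\lambda(x_1)\,\psi'_\lambda(x_2)\,d\lambda
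    &=2\tilde W_2[f](x_1,x_2),\\
 \frac1{2\pi i}\oint f'(\lambda)\,\psi'_\lambda(x_1)\,\psi'_\lambda(x_2)\,
    \psi_\lambda(x_3)\,d\lambda&=-U[f](x_1,x_2,x_3).
\end{align*}
Since $W_2[f]$ is symmetric, integration against
$-f'(\lambda)\,d\lambda/(2\pi i)$ takes $\frac12E(\ell,\ell)$ to $\Upsilon_2$.
It takes $E(\ell,\ell_\su)$ to $\Upsilon_{3,\su}$ and $C(\ell)$ to
$\Upsilon_{3,\cub}$. This proves \eqref{eq_main}. \qed

\section{Proof of Proposition~\ref{prop_old}}\label{sec_old}

The term with $W_2$ in \eqref{eq_old} is $\beta\Upsilon_2$. So we have to
show that
\begin{equation}\label{eq_goal}
   \Upsilon_{3,\cub}[f](B)=\frac{d-1}2\,\Sigma[f]+\sum_\bj\Lambda_\bj[f],
\end{equation}
where
$$
 \Sigma[f]:=\sum_{k\ge1}k^2\big\langle F_2[f]\big\rangle_{-k,k}
   +\sum_{k,l\ge1}kl\,\big\langle W_3[f]\big\rangle_{-k,-l,k+l}.
$$
The norm $\sum_k(1+|k|)^2\|g_k\|_\infty$ is submultiplicative, and $|\Omega|$
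is at most the sum of the moduli of its arguments. Hence for $f=z^m$ the
series on the right of \eqref{eq_goal} converge absolutely, and the sum of
the moduli of their terms is at most $c^m$, with $c$ depending only on $b$.
Thus it suffices to treat monomials. For $f=z^m$ both sides are homogeneous
of degree $m$ in $b$. It is therefore enough to prove \eqref{eq_goal} for the
generating function $f(z)=z/(1-z)$, after multiplying $B$ by a sufficiently
small constant.

Let $D:=\frac1i\{a,\cdot\}$. This is a derivation, $Dg_k=kg_k$, and
$\int Dg=0$. For $G,H\in\Psi^0$ the trace property of the residue gives
$\Res(A^{1-d}[G,H])=\Res([A^{1-d},G]H)$. Both operators have order $-d$, so
\begin{equation}\label{eq_parts}
   \frac1i\int\{g,h\}=(1-d)\int(Dg)\,h
\end{equation}
for all smooth $g,h$ homogeneous of degree zero. Put
$$
  \ell:=\log(1-b),\qquad w:=\frac1{1-b}=e^{-\ell},\qquad
  \ell_<:=\sum_{k<0}\ell_k,\qquad \ell_\ge:=\ell-\ell_< .
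$$
For $p,q\in\Z$ and $r:=-p-q$, put
$$
   I_{pq}:=\int\ell_p\,\ell_q\,w_r,\qquad
   J_{pq}:=\frac1i\int\{\ell_p,\ell_q\}\,w_r .
$$
Then $I_{pq}=I_{qp}$ and $J_{pq}=-J_{qp}$. We express each of the three terms
of \eqref{eq_goal} through these numbers.

\subsection{Contribution of $F_2$ and $W_3$}
For our $f$,
$$
  F_2[f]=-\log(1-x_1)\,f(x_2),\qquad
  W_3[f]=\log(1-x_1)\log(1-x_2)\,f(x_3),
$$
and $f(b)=w-1$. Integrating by parts and using $Dw=-wD\ell$, we get
\begin{equation}\label{eq_one}
\begin{aligned}
  \Sigma[f]&=\int w\big((D\ell_<)^2-D^2\ell_<\big)
     =-\int w\,D\ell_\ge\,D\ell_<\\
   &=\frac14\sum_{p,q}(|pq|-pq)\,I_{pq}.
\end{aligned}
\end{equation}

\subsection{Contribution of the Poisson brackets}
Here $f^\flat(z)=1/(1-z)$, so $\Phi_j[f^\flat]=\prod_{i=1}^j(-\log(1-x_i))$
for all $j\ge0$. Let $u:=e^{-\ell_<}$ and $v:=e^{-\ell_\ge}$, so that $uv=w$.
Multiplying the exponential series of $u$ and $v$ shows that, for any
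function $\chi$ on $\Z^2$ of at most linear growth,
$$
  \sum_{j\ge0}\frac1{j!}\sum_{\mu\in\Z^j}\chi(-\mu_-,\mu_+)
     \prod_{i=1}^j(-\ell_{\mu_i})=\sum_{s,s'}\chi(s,s')\,u_s\,v_{s'} .
$$
(This is the Wiener--Hopf side of Spitzer's identity \cite{Sp}.) We apply it
to each of $\mu,\nu,\rho$. The condition that the frequencies add up to zero
may be dropped, since the other terms have integral zero. Thus
$$
 \sum_\bj\Lambda_\bj[f]=\frac1{2i}\sum\big(s_1+M_2(p,q)\big)
   \int\{b_{\ka_1},b_{\ka_2}\}\prod_{i=1}^3u_{s_i}v_{s_i'},
$$
where the sum is over all $\ka_i,s_i,s_i'$, and $p:=s_1'+\ka_1+s_2$,
$q:=s_2'+\ka_2+s_3$. Taking the $p$th Fourier component of the identity of
one-forms $uv\,db=-d\ell$, we find that the sum of
$v_{s_1'}u_{s_2}\,db_{\ka_1}$ at fixed $p$ is $-d\ell_p$. The same holds for
$q$. The remaining factor is $u_{s_1}v_{s_3'}$, and therefore
\begin{equation}\label{eq_two}
\begin{aligned}
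 \sum_\bj\Lambda_\bj[f]
   &=\frac1{2i}\sum_{p,q}\int\{\ell_p,\ell_q\}\big(v\,Du+M_2(p,q)\,w\big)\\
   &=\frac12\sum_{p,q}M_2(p,q)\,J_{pq}.
\end{aligned}
\end{equation}
The term with $v\,Du$ drops out because $\{\ell,\ell\}=0$.

\subsection{End of the proof}
By the proof of Theorem~\ref{thm_main},
$$
 \Upsilon_{3,\cub}[f](B)=-\frac1{2\pi i}\oint
    \frac{C(\psi_\lambda(b))}{(\lambda-1)^2}\,d\lambda
   =\frac{d}{d\lambda}C(\psi_\lambda(b))\Big|_{\lambda=1},
$$
where $\|B\|<R<1$ and we have moved the contour to infinity. At $\lambda=1$
we have $\partial_\lambda\psi_\lambda(b)=w-1$, and $C$ does not change when a
constant is added to its argument. So $\Upsilon_{3,\cub}$ is the derivative
of $C$ at $\ell$ in the direction $w$.

Write $\eps_p:=\sgn(p)$. By antisymmetry of the bracket, the weight
$|r|\eps_q$ in $C$ may be replaced by $\frac12|r|(\eps_q-\eps_p)$. Insert $w$
in each of the three places in turn, and relabel so that $w$ always carries
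the index $r$. Then
\begin{align*}
 24\,\Upsilon_{3,\cub}=\sum_{p,q}\Big(|r|(\eps_q-\eps_p)J_{pq}
   &+|p|(\eps_r-\eps_q)\,\frac1i\int\{\ell_q,w_r\}\,\ell_p\\
   &+|q|(\eps_p-\eps_r)\,\frac1i\int\{w_r,\ell_p\}\,\ell_q\Big).
\end{align*}
By the Leibniz rule and \eqref{eq_parts},
\begin{align*}
  \frac1i\int\{\ell_q,w_r\}\,\ell_p&=J_{pq}+(1-d)\,q\,I_{pq},\\
  \frac1i\int\{w_r,\ell_p\}\,\ell_q&=J_{pq}-(1-d)\,p\,I_{pq}.
\end{align*}
If $pq\ne0$, then $\eps_p\eps_q+\eps_q\eps_r+\eps_r\eps_p=-1$. So the total
coefficient of $I_{pq}$ is
$$
  (1-d)\,pq\,(\eps_p\eps_r+\eps_q\eps_r-2\eps_p\eps_q)=(d-1)(pq+3|pq|).
$$
The total coefficient of $J_{pq}$ is
\begin{align*}
  |r|(\eps_q-\eps_p)&+|p|(\eps_r-\eps_q)+|q|(\eps_p-\eps_r)\\
     &=2(q-p)+6\big(M_2(p,q)-M_2(q,p)\big).
\end{align*}
To check this equality, note that $M_2(-p,-q)=M_2(q,p)-p-q$. Hence both sides
change sign under $(p,q)\mapsto(q,p)$ and under $(p,q)\mapsto(-p,-q)$, and we
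may assume $p\ge|q|$. Then both sides equal $2q-2p$ if $q\ge0$, and $-2p-4q$
if $q<0$.

Finally, $dw=-w\,d\ell$ and \eqref{eq_parts} give
$$
  \sum_{p,q}(q-p)J_{pq}=\frac2i\int w\,\{\ell,D\ell\}
    =-\frac2i\int\{w,D\ell\}=2(1-d)\sum_{p,q}pq\,I_{pq}.
$$
Collecting the terms and using $J_{pq}=-J_{qp}$, we arrive at
$$
  \Upsilon_{3,\cub}[f](B)=\frac{d-1}8\sum_{p,q}(|pq|-pq)\,I_{pq}
     +\frac12\sum_{p,q}M_2(p,q)\,J_{pq}.
$$
In view of \eqref{eq_one} and \eqref{eq_two}, this is \eqref{eq_goal}. \qed

\end{document}
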